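\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[NLS with arbitrary rotation]
{Global existence and minimal mass blow-up for nonlinear Schr\"odinger equations with arbitrary rotation}
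\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear Schr\"odinger equations with rotation in two and three dimensions, for an arbitrary smooth sub-quadratic potential and an arbitrary angular velocity. For all powers up to and including the energy-critical one, we show that finite time blow-up occurs if and only if the nonlinearity is focusing and at least mass-critical. In the mass-critical case the threshold is the mass of the free ground state, and we classify all blow-up solutions at this threshold: for a given blow-up time there is exactly one for each choice of blow-up point, momentum, speed and phase. No symmetry or confinement of the trap is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In the mean-field regime, a Bose-Einstein condensate in a trap rotating with angular velocity $\Omega$ is described by the Gross-Pitaevskii equation
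\begin{equation}\label{eq:GP}
i\d_t\psi=-\frac12\Delta\psi+\lambda|\psi|^2\psi+V(x)\psi-\Omega\cdot L\psi,\qquad L=-ix\wedge\nabla.
\end{equation}
The standard trap is $V=\frac12\sum_j\gamma_j^2x_j^2$. A trap which is symmetric about the rotation axis exerts no torque, so stirring requires anisotropy. The angular momentum is then not conserved, and the rotation cannot be removed without making the potential time-dependent.

Following the special cases in \cite{HHL1,HHL2}, Antonelli, Marahrens and Sparber \cite{AMS} considered the nonlinearity $\lambda|\psi|^{2\sigma}\psi$ in dimensions $d=2,3$, with $\sigma<2/(d-2)$. They proved global existence if $\lambda\ge0$ or $\sigma<2/d$. For $\lambda<0$ they obtained blow-up in axially symmetric harmonic traps when $\sigma\ge 2/d$. For non-symmetric traps they needed
\begin{equation}\label{eq:AMS}
|\Omega|<\underline\gamma:=\min_j\gamma_j,\qquad \sigma\ge\frac2d\Big(1-\frac{|\Omega|^2}{\underline\gamma^2}\Big)^{-1/2}.
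\end{equation}
This excludes fast rotation. It also excludes the mass-critical power $\sigma=2/d$, and hence \eqref{eq:GP} in the plane, for every $\Omega\ne0$.

For isotropic traps much more is now known. Basharat, Hajaiej, Hu and Zheng \cite{BHHZ} found the sharp mass threshold for $\sigma=2/d$, and pointed out that the anisotropic case with fast rotation remained open; see \cite{AH} for $\sigma>2/d$. In an isotropic trap, an exact transformation reduces the blow-up solutions of minimal mass to those of the free equation \cite{Ca02,BHZ}, which were classified by Merle \cite{Me93}. For general time-independent potentials and $\Omega=0$, minimal mass blow-up solutions were constructed by Banica, Carles and Duyckaerts \cite{BCD} and by Matsui \cite{Mat}, but not classified. Rapha\"el and Szeftel \cite{RS} proved uniqueness for an inhomogeneous nonlinearity without potential, and Su and Zhang \cite{SZ} proved conditional uniqueness for a class of lower order perturbations.

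At the energy-critical power, the defocusing equation was solved by Killip, Visan and Zhang \cite{KVZ} for $V=\pm\frac12|x|^2$ and radial data, and by Jao \cite{Jao} for time-independent sub-quadratic potentials with $V\ge\delta|x|^2$; see also \cite[Appendix A]{AC}. These works do not treat a rotating non-symmetric trap.

The present paper has two aims. The first is to decide, for every trap and every $\Omega$, exactly which nonlinearities allow blow-up, the energy-critical one included. The second is to prove the analogue of Merle's classification in the same generality. To our knowledge, this classification is new even for $\Omega=0$ and an anisotropic harmonic trap.

\section{Mathematical setting and main results}

We consider the Cauchy problem
\begin{equation}\label{eq:NLS}
i\d_t\psi=-\frac12\Delta\psi+\lambda|\psi|^{2\sigma}\psi+V(x)\psi-\Omega\cdot L\psi,\qquad\psi(0)=\psi_0,
\end{equation}
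on $\R^d$, $d=2,3$. Here $\lambda\in\R$ and $\Omega\in\R^3$, with $\Omega$ orthogonal to the plane if $d=2$. Throughout,
\[
0<\sigma<\infty\quad\text{if }d=2,\qquad 0<\sigma\le2\quad\text{if }d=3.
\]
This is the whole range in which the energy is finite on the space $\Sigma$ with norm
\[
\|h\|_\Sigma^2=\|\nabla h\|_{L^2}^2+\|\jb xh\|_{L^2}^2,\qquad \jb x=(1+|x|^2)^{1/2}.
\]
Solutions are continuous in time with values in $\Sigma$. For $d=3$, $\sigma=2$ we also require $\nabla\psi,\jb x\psi\in L^5_{\rm loc}L^{30/11}$. Blow-up means that the maximal time of existence is finite.

\begin{assumption}\label{ass}
The potential $V$ is real-valued and smooth, and $\d^\alpha V\in L^\infty(\R^d)$ for all $|\alpha|\ge2$.
\end{assumption}

The mass, the current and the free energy are
\[
M(h)=\|h\|_{L^2}^2,\quad J(h)=\im(\overline h\nabla h),\quad E(h)=\int\frac12|\nabla h|^2+\frac{\lambda}{\sigma+1}|h|^{2\sigma+2}\,dx.
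\]
We denote by $Q$ the unique positive radial $H^1$ solution of $-\frac12\Delta Q+Q=Q^{1+4/d}$, see \cite{Kw}.

\begin{theorem}\label{thm:main}
Let $V$ satisfy Assumption \ref{ass} and let $\Omega$ be arbitrary.\\
\emph{(1)} For $\psi_0\in\Sigma$, problem \eqref{eq:NLS} has a unique global solution in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma<2/d$;
\item[(ii)] $\lambda\ge0$, including the energy-critical case $d=3$, $\sigma=2$;
\item[(iii)] $\lambda<0$, $\sigma=2/d$ and $M(\psi_0)<|\lambda|^{-d/2}M(Q)$.
\end{itemize}
\emph{(2)} Let $\lambda<0$ and $\sigma\ge2/d$. There is $K=K(V,\Omega)$ such that the solution blows up before time $1$ whenever $\psi_0\in\Sigma\setminus\{0\}$ and
\begin{equation}\label{eq:crit}
E(\psi_0)\le-K\Big(\|\jb x\psi_0\|_{L^2}^2+\Big|\int x\cdot J(\psi_0)\,dx\Big|\Big).
\end{equation}
Such data exist with every positive mass if $\sigma>2/d$, and with every mass larger than $|\lambda|^{-d/2}M(Q)$ if $\sigma=2/d$.
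\end{theorem}

Thus the restrictions \eqref{eq:AMS} can be dropped. Assertion (2) comes from a short-time version of Glassey's argument \cite{Gl}. The energy-subcritical parts of (1) are known \cite{AMS,Ca11} or immediate from \cite{We83}. The substantial part of Theorem \ref{thm:main} is the energy-critical case.

It remains to describe the threshold itself. Let $\sigma=2/d$ and normalize $\lambda=-1$. Since \eqref{eq:NLS} is autonomous, we may place the blow-up time at $t=0$. Let $\cR(t)$ be the rotation defined by $\d_t\cR(t)x=-\Omega\wedge\cR(t)x$, $\cR(0)=\mathrm{Id}$. For
\[
p=(x_0,\xi_0,\kappa,\theta)\in\mathcal P:=\R^d\times\R^d\times(0,\infty)\times\R/2\pi\mathbb Z
\]
and $t<0$, consider the explicit blow-up solution of the free equation
\[
S_p(t,x)=\frac1{(\kappa|t|)^{d/2}}\,Q\Big(\frac{x-x_0-t\xi_0}{\kappa|t|}\Big)\exp\Big(i\theta+\frac i{\kappa^2|t|}-\frac{i|x-x_0|^2}{2|t|}\Big).
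\]

\begin{theorem}\label{thm:class}
Let $\sigma=2/d$, $\lambda=-1$, let $V$ satisfy Assumption \ref{ass}, and let $\Omega$ be arbitrary.\\
\emph{(1)} For every $p\in\mathcal P$, equation \eqref{eq:NLS} has a solution $\psi_p$ on an interval $(t_p,0)$, with $M(\psi_p)=M(Q)$, such that, as $t\uparrow0$,
\begin{equation}\label{eq:asym}
\|\psi_p(t,\cR(t)\,\cdot)-S_p(t)\|_{L^2}=O(|t|),\qquad \|\nabla\psi_p(t)\|_{L^2}=\frac{\|\nabla Q\|_{L^2}}{\kappa|t|}+O(1).
\end{equation}
\emph{(2)} Every solution of mass $M(Q)$ which blows up as $t\uparrow0$ coincides with $\psi_p$ for exactly one $p\in\mathcal P$.
\end{theorem}

In (2), nothing is assumed about the rate or the profile. A solution of mass $M(Q)$ is therefore global forward in time unless it is a time translate of some $\psi_p$. For $d=2$, the two theorems apply to the physical equation \eqref{eq:GP}.

The proof of Theorem \ref{thm:class} uses a lens transform whose center and width solve an averaged Newton equation. It turns blow-up into the convergence of a solution to the solitary wave as $s\to\infty$, in a potential of size $s^{-4}$. The linearized flow grows like $s^3$, so uniqueness requires a convergence rate better than $s^{-3}$. The averaging removes the leading effect of the potential on the growing modes, and the virial identities then give the rate $s^{-7/2}$ for \emph{every} minimal mass blow-up solution. The passage to infinite time goes back to \cite{BW,BCD}. We also use Banica's inequality \cite{Ba} and the compactness method of \cite{Me90}. The final comparison of two solutions follows the scheme of \cite{RS}.

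Assertion (1) of Theorem \ref{thm:main} is proved in Section \ref{sec:exist}, and Assertion (2) in Section \ref{sec:blow}. Section \ref{sec:min} contains the proof of Theorem \ref{thm:class}, and Section \ref{sec:final} some further comments.

\section{Local and global existence}\label{sec:exist}

As observed in \cite{AMS}, $\psi$ solves \eqref{eq:NLS} if and only if $u(t,x)=\psi(t,\cR(t)x)$ solves
\begin{equation}\label{eq:W}
i\d_tu=H(t)u+\lambda f(u),\qquad H(t)=-\frac12\Delta+W(t,x),\quad f(u)=|u|^{2\sigma}u,
\end{equation}
with $W(t,x)=V(\cR(t)x)$. Uniformly in time, this potential satisfies
\begin{gather}
|\nabla W|\lesssim\jb x,\qquad|\d_x^\alpha W|\le C_\alpha\quad(|\alpha|\ge2),\label{eq:W1}\\
|W|+|\d_tW|\lesssim\jb x^2.\label{eq:W2}
\end{gather}
We recall some standard facts, valid for every smooth real $W$ satisfying \eqref{eq:W1}, with constants depending only on those in \eqref{eq:W1}.

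By \cite{Fu1,Fu2}, the unitary propagator $\cU(t,t_0)$ of $H(t)$ satisfies
\begin{equation}\label{eq:disp}
\|\cU(t,t_0)\|_{L^{r'}\to L^r}\lesssim|t-t_0|^{-d(\frac12-\frac1r)},\qquad 2\le r\le\infty,
\end{equation}
for small $|t-t_0|$. This gives Strichartz estimates \cite{KT}. Put $Bu=(u,\nabla u,xu)$, and note that $[\nabla,H]=\nabla W$ and $[x,H]=\nabla$. If $i\d_tu=H(t)u+F$ on an interval $I\ni t_0$ with $|I|\le1$, and if $2/q+d/r=d/2$, $q\ge2$, $r<\infty$, it follows that
\begin{gather}
\|Bu\|_{L^q(I;L^r)}\lesssim\|u(t_0)\|_\Sigma+\|F\|_{L^1(I;\Sigma)},\label{eq:str}\\
\|B\,\cU(t,t_0)h-\cU(t,t_0)Bh\|_{L^q(I;L^r)}\lesssim|I|\,\|h\|_\Sigma.\label{eq:comm}
\end{gather}

For energy-subcritical $\sigma$, equation \eqref{eq:W} is locally well-posed in $\Sigma$, see \cite{Ca11,AMS,Caz}. The local existence time and the corresponding Strichartz norms of $Bu$ are controlled by the $\Sigma$-norm of the data. The local flow is Lipschitz for the $L^2$-norm on bounded subsets of $\Sigma$. At a finite maximal time, $\|\nabla u(t)\|_{L^2}\to\infty$.

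For $d=3$, $\sigma=2$ we use the norm $\|u\|_{Z(I)}=\|Bu\|_{L^5(I;L^{30/11})}$, which controls $\|u\|_{L^5L^{30}}$ by Sobolev's inequality. H\"older's inequality gives
\begin{equation}\label{eq:quint}
\begin{gathered}
\|f(u)\|_{L^1\Sigma}\lesssim\|u\|^4_{L^5L^{30}}\|u\|_Z,\\
\|f(u)-f(v)\|_{L^1\Sigma}\lesssim(\|u\|_Z+\|v\|_Z)^4\|u-v\|_Z.
\end{gathered}
\end{equation}
A contraction argument then gives a unique maximal solution, whose $Z$-norm is infinite if the maximal time is finite.

In all cases the mass is conserved, and the usual regularization gives, with $J=J(u)$,
\begin{gather}
\frac d{dt}E(u)=-\int\nabla W\cdot J,\qquad\frac d{dt}\int g|u|^2=\int\nabla g\cdot J,\label{eq:id1}\\
\begin{aligned}
\frac d{dt}\int\nabla g\cdot J=\int&\re(\nabla\overline u\cdot\nabla^2g\,\nabla u)+\frac{\lambda\sigma}{\sigma+1}\Delta g\,|u|^{2\sigma+2}\\
&-\Big(\frac14\Delta^2g+\nabla g\cdot\nabla W\Big)|u|^2.
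\end{aligned}\label{eq:id2}
\end{gather}
In \eqref{eq:id1}, $g(x)$ is real and locally Lipschitz with $|\nabla g|\lesssim\jb x$. In \eqref{eq:id2}, it is smooth with bounded derivatives of order at least two. In particular,
\begin{equation}\label{eq:vir}
\frac{d^2}{dt^2}\int|x|^2|u|^2=4E(u)+\frac{2\lambda(d\sigma-2)}{\sigma+1}\int|u|^{2\sigma+2}-2\int x\cdot\nabla W|u|^2.
\end{equation}
If \eqref{eq:W2} holds, we also have
\begin{equation}\label{eq:id3}
\frac d{dt}\Big(E(u)+\int W|u|^2\Big)=\int\d_tW|u|^2.
\end{equation}

Set $\cE(h)=E(h)+\|\jb xh\|_{L^2}^2$. By \eqref{eq:id1},
\begin{equation}\label{eq:cE}
\Big|\frac d{dt}\cE(u)\Big|\lesssim\|u\|_\Sigma^2.
\end{equation}
In the energy-critical case a bound on $\cE$ does not by itself prevent blow-up, and we need the following result.

\begin{proposition}\label{prop:ec}
Let $d=3$, $\sigma=2$, $\lambda=1$, and assume \eqref{eq:W1}. For every $m\in\R$ there are $\tau,\Lambda_0>0$ such that each solution of \eqref{eq:W} with $\cE(u(t_0))\le m$ for some $t_0$ exists on $[t_0-\tau,t_0+\tau]$ and has $Z$-norm at most $\Lambda_0$ there.
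\end{proposition}

The proof is an induction on the energy in the sense of Bourgain \cite{Bo}. As in \cite{IP,Jao}, a concentrated bubble is approximated by a solution of the free equation. We remove one bubble, at the time when it concentrates, so that neither a profile decomposition nor the spectral calculus of $H$ is needed. We use two facts.

The first is the theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, with its standard consequences. For Schwartz data, the solution of $i\d_s\Psi=-\frac12\Delta\Psi+|\Psi|^4\Psi$ on $\R^3$ is global, and Schwartz in space locally uniformly in time. The functions $e^{-is\Delta/2}\Psi(s)$ have limits $\Psi_\pm$ in $H^1$ as $s\to\pm\infty$, and
\begin{equation}\label{eq:ckstt}
\|\nabla\Psi\|_{L^5(\R;L^{30/11})}\le C,\qquad\|\Psi\|_{L^5(\R;L^{30/11})}\le C\|\Psi(0)\|_{L^2},
\end{equation}
where $C$ depends only on an upper bound for $E(\Psi(0))$.

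The second is stability. Write $\mathrm{err}(\tilde u)=i\d_t\tilde u-H(t)\tilde u-f(\tilde u)$. For each $A$ there is $\eps_0(A)>0$ such that, if $u$ is a solution on $I\ni t_0$ and $|I|\le1$, then
\begin{equation}\label{eq:stab}
\left.\begin{gathered}\|\tilde u\|_{Z(I)}\le A\\
\|u(t_0)-\tilde u(t_0)\|_\Sigma+\|\mathrm{err}(\tilde u)\|_{L^1(I;\Sigma)}\le\eps_0(A)\end{gathered}\right\}
\ \Longrightarrow\ \|u\|_{Z(I)}\le A+1.
\end{equation}
To see this, cut $I$ into $O(1+A^5)$ intervals on which $\|\tilde u\|_Z$ is small, and apply \eqref{eq:str} and \eqref{eq:quint} to $u-\tilde u$ on each of them in turn.

\begin{proof}[Proof of Proposition \ref{prop:ec}]
Here $\|h\|_\Sigma^2\le2\cE(h)$, so the statement is trivial for $m\le0$. Suppose that the supremum $m_*$ of the levels for which it holds is finite. By \eqref{eq:cE} there are solutions $u_n$ on compact intervals $I_n$ with
\begin{equation}\label{eq:bad}
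|I_n|\to0,\qquad\sup_{I_n}\cE(u_n)\le m_*+o(1),\qquad\|u_n\|_{Z(I_n)}\to\infty.
\end{equation}
We pass to subsequences without comment.

\emph{Step 1: a bubble.} By \eqref{eq:str} and \eqref{eq:quint}, there is $\eta>0$ such that the Strichartz norms of $Bu_n$ are uniformly bounded on every subinterval where $\|u_n\|_{L^5L^{30}}\le\eta$. So for large $n$ there is $I_n'\subset I_n$ on which this norm equals $\eta$. Choose dyadic $K_n\to\infty$ with $|I_n|K_n^2\to0$, and let $P_N$ denote the Littlewood-Paley projections. Bernstein's inequality gives
\[
\|P_{\le K_n}u_n\|_{L^5(I_n';L^{30})}\lesssim|I_n|^{1/5}K_n^{2/5}\|u_n\|_{L^\infty L^6}\to0.
\]
Moreover,
\[
\|h\|_{L^5L^{30}}\le\|h\|_{L^\infty L^6}^{1/10}\|h\|_{L^{9/2}L^{54}}^{9/10}\lesssim\|h\|_{L^\infty L^6}^{1/10}\|\nabla h\|^{9/10}_{L^{9/2}L^{54/19}},
\]
and the last pair is admissible. Hence $\|P_{>K_n}u_n(t_n)\|_{L^6}\gtrsim1$ for some $t_n\in I_n$. The refined Sobolev inequality \cite{GMO}
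\[
\|h\|_{L^6}\lesssim\|\nabla h\|_{L^2}^{1/3}\Big(\sup_NN^{-1/2}\|P_Nh\|_{L^\infty}\Big)^{2/3}
\]
now yields $N_n\to\infty$ and $x_n$ with $|P_{N_n}u_n(t_n,x_n)|\gtrsim N_n^{1/2}$. For functions $h(y)$ and $h(s,y)$ respectively, define
\[
G_nh(x)=N_n^{1/2}h(N_n(x-x_n)),\qquad\cG_nh(t)=G_n\big[h(N_n^2(t-t_n))\big].
\]
Then $g_n=G_n^{-1}u_n(t_n)$ converges to some $\phi\ne0$, weakly in $\dot H^1$, strongly in $L^2_{\rm loc}$, and almost everywhere.

\emph{Step 2: removing the bubble.} We have
\[
\|\jb xG_nh\|_{L^2}=\|N_n^{-1}\jb{x_n+y/N_n}h\|_{L^2}.
\]
Taking $h=g_n$ shows that $|x_n|/N_n$ is bounded, say $|x_n|/N_n\to\beta$, and that $\phi\in L^2$ if $\beta>0$. The weight $N_n^{-1}\jb{x_n+y/N_n}$ is $O(\jb y)$ and tends to $\beta$ locally uniformly. Thus, for $h\in\Sigma$,
\begin{equation}\label{eq:Gn}
\|G_nh\|_\Sigma\lesssim\|h\|_\Sigma,\qquad\|G_nh\|_\Sigma^2\to\|h\|_\beta^2:=\|\nabla h\|_{L^2}^2+\|\beta h\|_{L^2}^2.
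\end{equation}
Choose $\phi^j\in C_c^\infty$ with $\|\phi^j-\phi\|_\beta\to0$. For fixed $j$, the Brezis-Lieb lemma and an expansion of the square give
\begin{gather*}
E(g_n-\phi^j)\le E(g_n)-E(\phi)+C\|\phi-\phi^j\|_\beta+o(1),\\
\|\jb x(u_n(t_n)-G_n\phi^j)\|_{L^2}^2\le\|\jb xu_n(t_n)\|_{L^2}^2+\|\phi-\phi^j\|_\beta^2+o(1).
\end{gather*}
If $j(n)\to\infty$ slowly enough, then $h_n=G_n\phi^{j(n)}$ therefore satisfies
\begin{equation}\label{eq:diag}
\begin{gathered}
\limsup_n\cE(u_n(t_n)-h_n)\le m_*-E(\phi),\\
\limsup_n\|h_n-G_n\phi^j\|_\Sigma\le\|\phi-\phi^j\|_\beta\quad\text{for every }j.
\end{gathered}
\end{equation}
Let $r_n$ be the solution with $r_n(t_n)=u_n(t_n)-h_n$. Put $\tau_n=|I_n|+N_n^{-1}$ and $\hat I_n=[t_n-\tau_n,t_n+\tau_n]\supset I_n$. Since $E(\phi)>0$, the definition of $m_*$ shows that, for large $n$, $r_n$ exists on $\hat I_n$ with $\|r_n\|_{Z(\hat I_n)}\le A_0$. It is bounded in $\Sigma$ by \eqref{eq:cE}.

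We multiply $u_n$ and $r_n$ by $\exp(i\int_{t_n}^tW(t',x_n)dt')$. This replaces $W$ by $W-W(t,x_n)$ and leaves \eqref{eq:W1} unchanged. Since $|x_n|\lesssim N_n$, the new potential, written as a function $w_n(s,y)$ of $s=N_n^2(t-t_n)$ and $y=N_n(x-x_n)$, satisfies
\begin{equation}\label{eq:wn}
|w_n|\lesssim\jb y^2,\qquad|\nabla_yw_n|\lesssim\jb y.
\end{equation}

\emph{Step 3: the remainder vanishes near the bubble.} We claim that $\tilde r_n=\cG_n^{-1}r_n$ satisfies
\begin{equation}\label{eq:loc}
\tilde r_n\to0,\quad\nabla\tilde r_n\to0\qquad\text{in }L^2_{\rm loc}(\R\times\R^3).
\end{equation}
These functions solve \eqref{eq:W} with potential $N_n^{-2}w_n$, on intervals exhausting $\R$. They are bounded in $L^\infty\dot H^1$, their gradients are bounded in $L^5L^{30/11}$, and $\tilde r_n(0)\rightharpoonup0$. By the Arzel\`a-Ascoli theorem they converge in $C_{\rm loc}(\R;L^2_{\rm loc})$. The limit $\tilde r$ obeys the same bounds and solves the free quintic equation with zero data. Since $\nabla f(\tilde r)\in L^1L^2$, Duhamel's formula holds for $\nabla\tilde r$. Strichartz' estimate, on successive intervals where $\|\tilde r\|_{L^5L^{30}}$ is small, gives $\tilde r=0$.

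Now apply \eqref{eq:id2} to $\tilde r_n$ on $[-K,K]$ with $g=\jb y\chi(y/R)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball and $R\ge1$. We have $\nabla^2g\ge\jb y^{-3}\mathrm{Id}$ for $|y|\le R$, and $|\nabla^2g|\lesssim1/R$ elsewhere. The boundary terms and the terms containing $|\tilde r_n|^2$ tend to zero. The term containing $|\tilde r_n|^6$ is nonnegative for $|y|\le R$. Hence
\[
\limsup_n\int_{-K}^K\int_{|y|\le R}\jb y^{-3}|\nabla\tilde r_n|^2\,dy\,ds\lesssim\frac KR.
\]
Letting $R\to\infty$ proves \eqref{eq:loc}.

\emph{Step 4: evolution of the bubble.} We claim that for every $j$ and $\eps\in(0,1)$ there are $\zeta\in C_c^\infty(\R\times\R^3)$ and $b_n\in C(\hat I_n;\Sigma)$, with $b_n(t_n)=G_n\phi^j$, such that on $\hat I_n$
\begin{equation}\label{eq:bn}
\limsup_n\|b_n\|_Z< A_1,\qquad\limsup_n\big(\|b_n-\cG_n\zeta\|_Z+\|\mathrm{err}(b_n)\|_{L^1\Sigma}\big)\lesssim\eps.
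\end{equation}
Here $A_1$ and the implicit constant do not depend on $j$ or $\eps$.

Let $\Psi$ be the free quintic solution with data $\phi^j$. Take $\chi_\pm\in C_c^\infty$ within $\eps$ of $\Psi_\pm$ in $H^1$. Take $K$ so large that $\|\Psi(\pm K)-e^{\pm iK\Delta/2}\chi_\pm\|_{H^1}\le2\eps$, and put $t_n^\pm=t_n\pm KN_n^{-2}$. Define $b_n=\cG_n\Psi$ on $[t_n^-,t_n^+]$, and continue it by the linear flow $\cU$ on both sides.

On the middle interval $\mathrm{err}(b_n)=-\cG_n(w_n\Psi)$, which is $O(N_n^{-2})$ in $L^1\Sigma$ by \eqref{eq:Gn} and \eqref{eq:wn}. In the same way, $\cG_n(e^{is\Delta/2}\chi_+)$ solves the linear equation there up to an error $O(N_n^{-2})$ in $L^1\Sigma$. With \eqref{eq:Gn} this gives
\[
\limsup_n\|b_n(t_n^+)-\cU(t_n^+,t_n)G_n\chi_+\|_\Sigma\lesssim\eps.
\]
Since $\|BG_n\chi_+\|_{L^{30/19}}\le C(\chi_+)N_n^{-2/5}$, estimates \eqref{eq:disp} and \eqref{eq:comm} show that
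\begin{align*}
\|\cU(t,t_n)G_n\chi_+\|_{Z([t_n^+,t_n+\tau_n])}&\le C(\chi_+)\Big(\tau_n+N_n^{-2/5}\Big(\int_{KN_n^{-2}}^\infty\frac{dt}{t^2}\Big)^{1/5}\Big)\\
&=C(\chi_+)(\tau_n+K^{-1/5}).
\end{align*}
The same holds backward in time. After increasing $K$, the $Z$-norm of $b_n$ on the two outer intervals is thus $O(\eps)$ for large $n$. There $\mathrm{err}(b_n)=-f(b_n)$ is $O(\eps^5)$ in $L^1\Sigma$.

Finally, if $h(s,y)$ has compact support in time and $\jb yh,\nabla h\in L^5L^{30/11}$, dominated convergence gives
\[
\limsup_n\|\cG_nh\|_Z\lesssim\|\nabla h\|_{L^5L^{30/11}}+\beta\|h\|_{L^5L^{30/11}}.
\]
Take $h=\mathbf 1_{[-K,K]}(s)\Psi$. By \eqref{eq:ckstt} and the boundedness of $\|\phi^j\|_\beta$, we get the first bound in \eqref{eq:bn}. Approximating this $h$ by a test function $\zeta$ gives the second.

\emph{Step 5: conclusion.} Put $\tilde u_n=r_n+b_n$ and $D(r,b)=f(r+b)-f(r)-f(b)$. Then $\mathrm{err}(\tilde u_n)=\mathrm{err}(b_n)-D(r_n,b_n)$. By \eqref{eq:quint} and \eqref{eq:bn}, replacing $b_n$ by $\cG_n\zeta$ changes $D$ by $O(\eps)$ in $L^1\Sigma$. By scaling and \eqref{eq:Gn},
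\[
\|D(r_n,\cG_n\zeta)\|_{L^1\Sigma}\le C(\zeta)\big\|(1+|\tilde r_n|^3)(|\tilde r_n|+|\nabla\tilde r_n|)\big\|_{L^1L^2(\mathrm{supp}\,\zeta)}.
\]
On $\mathrm{supp}\,\zeta$, the first factor is bounded in $L^{5/3}L^{10}$. The second is bounded in $L^{30/11}_{s,y}$ and tends to zero in $L^2_{s,y}$ by \eqref{eq:loc}, hence also in $L^{5/2}_{s,y}$. So the right-hand side tends to zero, and $\limsup_n\|\mathrm{err}(\tilde u_n)\|_{L^1\Sigma}\lesssim\eps$.

We also have $\|\tilde u_n\|_Z\le A_0+A_1$ for large $n$, and $u_n(t_n)-\tilde u_n(t_n)=h_n-G_n\phi^j$. Choose $j$ large and $\eps$ small in terms of $\eps_0(A_0+A_1)$. Then \eqref{eq:diag} and \eqref{eq:stab} bound $\|u_n\|_{Z(I_n)}$, which contradicts \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Assertion (1) of Theorem \ref{thm:main}]
In all three cases $\|u\|_\Sigma^2\lesssim\cE(u)+C$, with constants depending on the mass. This is clear for (ii), and follows from the Gagliardo-Nirenberg inequality for (i). For (iii) we rescale to $\lambda=-1$ and use Weinstein's sharp inequality \cite{We83},
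\begin{equation}\label{eq:GN}
E(h)\ge\frac12\|\nabla h\|_{L^2}^2\Big(1-\Big(\frac{M(h)}{M(Q)}\Big)^{2/d}\Big)\qquad(\sigma=2/d,\ \lambda=-1).
\end{equation}
By \eqref{eq:cE} and Gronwall's lemma, $\cE(u)$ and $\|u\|_\Sigma$ are bounded on bounded time intervals. This gives global existence for energy-subcritical $\sigma$. For $d=3$, $\sigma=2$ and $\lambda>0$, we rescale to $\lambda=1$ and apply Proposition \ref{prop:ec}.
\end{proof}

\section{Finite time blow-up}\label{sec:blow}

The free energy is not conserved, but over a unit of time its variation is controlled by the variance. This is enough for the virial argument.

\begin{proof}[Proof of Assertion (2) of Theorem \ref{thm:main}]
Let $Y(t)=\|\jb xu(t)\|_{L^2}^2$. For $0\le t\le1$ in the interval of existence, \eqref{eq:id3} and \eqref{eq:W2} give $E(u(t))\le E(\psi_0)+C\sup_{[0,t]}Y$. Since $\lambda(d\sigma-2)\le0$, identity \eqref{eq:vir} yields
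\[
Y''(t)\le4E(\psi_0)+K_0\sup_{[0,t]}Y,\qquad K_0=K_0(V,\Omega).
\]
Put $y_0=Y(0)+|Y'(0)|>0$ and $K=K_0+2$. Then \eqref{eq:crit} implies $4E(\psi_0)\le-(2K_0+4)y_0$. As long as $Y\le2y_0$, we have $Y''\le-4y_0$, and therefore $Y(t)\le y_0(1-2t^2)$. By continuity this bound holds for all $t\le1$ for which the solution exists. Since $Y>0$, the maximal time is at most $1/\sqrt2$.

Now take $\psi_0=\mu^{d/2}h(\mu x)$, with $h\in\Sigma\setminus\{0\}$ and $\mu\ge1$. The mass does not depend on $\mu$, the right-hand side of \eqref{eq:crit} is bounded, and
\[
E(\psi_0)=\frac{\mu^2}2\|\nabla h\|_{L^2}^2-\frac{|\lambda|\mu^{d\sigma}}{\sigma+1}\|h\|_{L^{2\sigma+2}}^{2\sigma+2}.
\]
If $\sigma>2/d$, this tends to $-\infty$ as $\mu\to\infty$, for every $h$. If $\sigma=2/d$, it does so for $h=cQ$ with $c>|\lambda|^{-d/4}$, because $E(|\lambda|^{-d/4}Q)=0$.
\end{proof}

\section{Blow-up at minimal mass}\label{sec:min}

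In this section $\sigma=2/d$ and $\lambda=-1$. We write $\|\cdot\|$ for the $L^2$-norm and $\langle h_1,h_2\rangle=\re\int h_1\overline{h_2}$. We first collect the known facts that we need.

Let $h\in\Sigma$ have mass $M(Q)$, and let $g$ be as in \eqref{eq:id1}. By \eqref{eq:GN}, $E(e^{i\mu g}h)\ge0$ for all $\mu\in\R$. The discriminant of this polynomial in $\mu$ gives Banica's inequality \cite{Ba},
\begin{equation}\label{eq:ban}
\Big|\int\nabla g\cdot J(h)\Big|\le\sqrt{2E(h)}\,\|h\nabla g\|.
\end{equation}
Let $u$ solve \eqref{eq:W} with mass $M(Q)$, and let $\chi$ be a real $1$-Lipschitz function. Taking $g=\chi^2$ in \eqref{eq:id1}, we obtain
\begin{equation}\label{eq:tail}
\big|\,\|\chi u(t_2)\|-\|\chi u(t_1)\|\,\big|\le\int_{t_1}^{t_2}\sqrt{2E(u(t))}\,dt.
\end{equation}
We shall also use the following compactness property \cite{We86,HK}.
\begin{itemize}
\item[(C)] If $M(h_n)=M(Q)$, $\|\nabla h_n\|=\|\nabla Q\|$ and $E(h_n)\to0$, then a subsequence converges to $Q$ in $H^1$, up to translations and constant phases.
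\end{itemize}

The ground state is smooth and exponentially decaying, and $|\nabla Q|\lesssim Q$. For $\eps=a+ib$, put $\cL\eps=L_+a+iL_-b$, where
\[
L_+=-\tfrac12\Delta+1-(1+\tfrac4d)Q^{4/d},\qquad L_-=-\tfrac12\Delta+1-Q^{4/d}.
\]
Let $\Lambda Q=\frac d2Q+z\cdot\nabla Q$, and let $\rho$ be the radial Schwartz solution of $L_+\rho=|z|^2Q$. Then
\begin{equation}\label{eq:alg}
L_+\Lambda Q=-2Q,\quad L_-(|z|^2Q)=-2\Lambda Q,\quad L_+\nabla Q=0,\quad L_-(zQ)=-\nabla Q,
\end{equation}
and $\langle Q,\rho\rangle=\frac12\|zQ\|^2$. Weinstein's coercivity estimate \cite{We85}, in the form used in \cite{RS,Mat}, reads
\begin{equation}\label{eq:coer}
c\|\eps\|_{H^1}^2\le\langle\cL\eps,\eps\rangle+C\big(\langle a,Q\rangle^2+\langle a,|z|^2Q\rangle^2+|\langle a,zQ\rangle|^2+\langle b,\rho\rangle^2\big).
\end{equation}

We now introduce the lens transform. Given functions $q(t)$, $\ell(t)>0$ and $\varphi(t)$, let $ds/dt=\ell^{-2}$ and write
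\begin{equation}\label{eq:lens}
\begin{gathered}
u(t,x)=\ell^{-d/2}e^{i\Phi}\,v(s,z),\qquad z=\frac{x-q}\ell,\\
\Phi=\frac{\ell'}{2\ell}|x-q|^2+q'\cdot(x-q)+\varphi.
\end{gathered}
\end{equation}
A direct computation shows that $u$ solves \eqref{eq:W} if and only if
\begin{equation}\label{eq:v}
i\d_sv=-\frac12\Delta v+U(s,z)v-f(v),
\end{equation}
where
\begin{equation}\label{eq:U}
U=\ell^2\Big(W(t,q+\ell z)+\frac12\ell\ell''|z|^2+\ell q''\cdot z+\varphi'-\frac12|q'|^2\Big).
\end{equation}

\begin{lemma}\label{lem:frame}
For every $(x_0,\xi_0,\kappa)$ there are smooth functions $q,\ell,\varphi$ near $t=0$ such that, as $t\uparrow0$,
\begin{equation}\label{eq:par}
\begin{gathered}
q=x_0+t\xi_0+O(t^2),\qquad\ell=\kappa|t|+O(|t|^3),\\
\varphi=O(|t|),\qquad s=\frac1{\kappa^2|t|}+O(|t|),
\end{gathered}
\end{equation}
and such that, on an interval $[s_*,\infty)$ with $s_*\ge1$,
\begin{gather}
|\d_z^\alpha U|\le C_\alpha s^{-4}\jb z^{\max(2-|\alpha|,0)},\qquad|\d_sU|\lesssim s^{-5}\jb z^2,\label{eq:U1}\\
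\int\nabla U\,Q^2=0,\qquad\int z\cdot\nabla U\,Q^2=0,\qquad\int UQ\rho=0.\label{eq:U2}
\end{gather}
\end{lemma}

\begin{proof}
For $(t,q,\ell)\in\R\times\R^d\times\R$, define
\[
P(z)=P_0(z)+c_0+c_1\cdot z+c_2|z|^2,\qquad P_0(z)=\int_0^1(1-r)\,z\cdot\nabla^2W(t,q+r\ell z)z\,dr.
\]
The three conditions \eqref{eq:U2}, imposed on $P$, determine $c_1$, $c_2$ and $c_0$ in turn, as smooth functions of $(t,q,\ell)$. Solve
\[
q''=-\nabla W(t,q)+\ell c_1,\qquad\ell''=2\ell c_2,\qquad\varphi'=\tfrac12|q'|^2-W(t,q)+\ell^2c_0
\]
with $(q,q',\ell,\ell',\varphi)=(x_0,\xi_0,0,-\kappa,0)$ at $t=0$. Since $\ell''(0)=0$, the function $\ell^{-2}-(\kappa t)^{-2}$ is bounded. A suitable choice of the primitive $s$ then gives \eqref{eq:par}, and $\ell\sim(\kappa s)^{-1}$.

By Taylor's formula, $\ell^2P_0(z)=\widetilde W(t,\ell z)$, where
\[
\widetilde W(t,y)=W(t,q(t)+y)-W(t,q(t))-y\cdot\nabla W(t,q(t)).
\]
So \eqref{eq:U} becomes $U=\ell^4P$. This proves \eqref{eq:U2} and the first bound in \eqref{eq:U1}. Next, $|\d_t\widetilde W|\lesssim|y|^2$. For $|y|\le1$ this is Taylor's formula, and for $|y|\ge1$ it follows from \eqref{eq:W1} and \eqref{eq:W2}. As $|\nabla\widetilde W|\lesssim|y|$, we get $|\d_t(\ell^2P_0)|\lesssim\ell|z|^2$. Hence $|\d_sU|=\ell^2|\d_t(\ell^4P)|\lesssim\ell^5\jb z^2$.
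\end{proof}

We call this the frame associated with $(x_0,\xi_0,\kappa)$. The identities of Section \ref{sec:exist}, as well as \eqref{eq:tail}, apply to \eqref{eq:v}. Let $\cO=\{e^{i\theta}Q:\theta\in\R\}$, and let $\dist$ denote the distance in $\Sigma$.

\begin{lemma}\label{lem:conv}
Let $u$ solve \eqref{eq:W} with mass $M(Q)$ and blow up as $t\uparrow0$. Then there is $(x_0,\xi_0,\kappa)$ such that, in the associated frame, $\dist(v(s),\cO)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the point and the momentum.} By \eqref{eq:id1} and \eqref{eq:ban}, $|\frac d{dt}\cE(u)|\lesssim\cE(u)$. Thus $E(u)$ and $\|\jb xu\|$ stay bounded as $t\uparrow0$, and $E(u)$ has a limit. Since $\|\nabla u\|\to\infty$, property (C) applied to rescalings of $u$ gives $t_n\uparrow0$ and $y_n$ with $|u(t_n,\cdot+y_n)|^2\rightharpoonup M(Q)\delta_0$. The variance is bounded, so we may assume $y_n\to x_0$. Use \eqref{eq:tail} between $t$ and $t_n$ with $\chi=\min(|x-x_0|,R)$, and let $n\to\infty$ and then $R\to\infty$. We obtain
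\[
\|(x-x_0)u(t)\|\lesssim|t|.
\]
By \eqref{eq:id1} and \eqref{eq:id2}, the function $\int x|u|^2$ has first derivative $\int J(u)$ and bounded second derivative. So there is $\xi_0$ with
\begin{equation}\label{eq:com}
\int J(u)\to M(Q)\xi_0,\qquad\int x|u|^2=M(Q)(x_0+t\xi_0)+O(t^2).
\end{equation}

\emph{Step 2: the speed.} Let $q_0''=-\nabla W(t,q_0)$, with $q_0(0)=x_0$ and $q_0'(0)=\xi_0$. Apply \eqref{eq:lens} with $q=q_0$, $\ell=1$, $s=t$ and $\varphi=0$. The resulting function $\tilde u(t,y)$ solves \eqref{eq:W} with a potential whose gradient is $O(|y|)$. The energy $E(\tilde u)$ has a limit $e_0\ge0$, and $I(t)=\|y\tilde u\|^2=O(t^2)$. By \eqref{eq:id1} and \eqref{eq:ban},
\[
\Big|\frac d{dt}E(\tilde u)\Big|+|I'|\lesssim\sqrt{E(\tilde u)I}.
\]
If $e_0=0$, Gronwall's lemma would give $I\equiv0$, which is absurd. So $e_0>0$. Moreover $I'\to0$, and $I''\to4e_0$ by \eqref{eq:vir}. Hence $I=(2e_0+o(1))t^2$. Define $\kappa>0$ by $\kappa^2\|zQ\|^2=2e_0$.

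Pass to the frame associated with $(x_0,\xi_0,\kappa)$. We have $q-q_0=O(t^2)$ and $\|u\nabla\Phi\|=O(1)$. By \eqref{eq:ban}, $E(v)=\ell^2E(e^{-i\Phi}u)=O(\ell^2)$. Together with \eqref{eq:com}, this gives
\begin{equation}\label{eq:three}
E(v(s))\to0,\qquad\int z|v(s)|^2\to0,\qquad\|zv(s)\|\to\|zQ\|.
\end{equation}

\emph{Step 3: compactness.} By \eqref{eq:id1}, \eqref{eq:ban} and \eqref{eq:U1}, $|\frac d{ds}E(v)|\lesssim s^{-4}\sqrt{E(v)}$. Therefore $\sqrt{E(v)}\lesssim s^{-3}$. With $\chi_R=(|z|-R)_+$, estimate \eqref{eq:tail} gives $\|\chi_Rv(s)\|\le\|\chi_Rv(s')\|+Cs'^{-2}$ for $s\ge s'$. Consequently,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{s\to\infty}\|\chi_Rv(s)\|=0.
\end{equation}
Let $s_n\to\infty$. The numbers $\mu_n=\|\nabla v(s_n)\|/\|\nabla Q\|$ are bounded below, by the uncertainty principle. By (C), along a subsequence,
\[
v(s_n,z)=e^{i\theta_n}\mu_n^{d/2}Q_n(\mu_n(z-z_n)),\qquad Q_n\to Q\text{ in }H^1.
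\]
The variance is bounded, so we may assume $z_n\to z_\infty$, $e^{i\theta_n}\to e^{i\theta}$ and $\mu_n\to\mu\in(0,\infty]$. By \eqref{eq:tight}, the first and second moments of $|v(s_n)|^2$ pass to the limit. They are $z_\infty M(Q)$ and $|z_\infty|^2M(Q)+\mu^{-2}\|zQ\|^2$. So \eqref{eq:three} forces $z_\infty=0$ and $\mu=1$. Then $v(s_n)\to e^{i\theta}Q$ in $H^1$, and in $\Sigma$ by \eqref{eq:tight}.
\end{proof}

In the next two lemmas the frame is fixed. We write $\cN(\eps)=f(Q+\eps)-f(Q)-f'(Q)\eps$, where $f'$ is the real differential. If $v=e^{i\vartheta(s)}(Q+\eps)$, then \eqref{eq:v} becomes
\begin{equation}\label{eq:eps}
i\d_s\eps=\cL\eps+(\vartheta'-1)(Q+\eps)+U(Q+\eps)-\cN(\eps).
\end{equation}
The following lemma turns convergence into a rate.

\begin{lemma}\label{lem:rate}
There are $\eta,C>0$ with the following property. Let $s_*\le s_0<s_1\le\infty$, and let $v$ solve \eqref{eq:v} on $[s_0,s_1)$ with mass $M(Q)$. Suppose that $\dist(v(s),\cO)\le\eta$ on this interval, and that $\dist(v(s),\cO)\to0$ as $s\to s_1$. Then, for some $\theta\in\R$ and all $s\in[s_0,s_1)$,
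\begin{equation}\label{eq:rate}
\|e^{-i(s+\theta)}v-Q\|_{H^1}\le Cs^{-7/2},\qquad\|z(e^{-i(s+\theta)}v-Q)\|\le Cs^{-5/2}.
\end{equation}
If $s_1<\infty$ and $v(s_1)=e^{is_1}Q$, one can take $\theta=0$.
\end{lemma}

\begin{proof}
For small $\eta$ we can choose a $C^1$ argument $\vartheta(s)$ of $\int v\rho$. Then $\eps=e^{-i\vartheta}v-Q=a+ib$ satisfies $\langle b,\rho\rangle=0$ and $\|\eps\|_\Sigma\lesssim\dist(v,\cO)$. Put
\[
\delta=\|\eps\|_{H^1},\qquad\omega=\|z\eps\|,\qquad m=\int\jb z^2\big||v|^2-Q^2\big|\lesssim\delta+\omega^2.
\]
Assume that $m\lesssim s^{-k}$ for some $k\in[0,3]$. This is true for $k=0$, and we shall improve it. No constant below depends on $s_0$, $s_1$ or $v$.

By \eqref{eq:id3},
\[
\frac d{ds}\Big(E(v)+\int U(|v|^2-Q^2)\Big)=\int\d_sU\,(|v|^2-Q^2).
\]
The expression in parentheses tends to $E(Q)=0$ as $s\to s_1$. So \eqref{eq:U1} gives
\begin{equation}\label{eq:Ek}
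0\le E(v)\lesssim s^{-4-k}.
\end{equation}
Let $X=\int z|v|^2$ and $Y=\int|z|^2(|v|^2-Q^2)$. By \eqref{eq:id2}, \eqref{eq:vir} and the cancellations \eqref{eq:U2},
\[
X''=-\int\nabla U\,(|v|^2-Q^2),\qquad Y''=4E(v)-2\int z\cdot\nabla U\,(|v|^2-Q^2).
\]
Both are $O(s^{-4-k})$, and $X,X',Y,Y'$ tend to zero as $s\to s_1$. Hence $|X|+|Y|\lesssim s^{-2-k}$.

Next, \eqref{eq:tail} and \eqref{eq:Ek} give $\|\chi_Rv\|\le\|\chi_RQ\|+Cs^{-1-k/2}$ for all $R>0$. Since $|z|\le R+\chi_R$, it follows that $\omega\le R\delta+2\|\chi_RQ\|+Cs^{-1-k/2}$. Taking $R=\delta^{-1/4}$, we obtain
\begin{equation}\label{eq:om}
\omega\le C_0\delta^{3/4}+Cs^{-1-k/2},
\end{equation}
where $C_0$ depends only on $Q$. We have
\[
2\langle a,Q\rangle=-\|\eps\|^2,\qquad2\langle a,zQ\rangle=X-\int z|\eps|^2,\qquad2\langle a,|z|^2Q\rangle=Y-\omega^2.
\]
These three quantities are thus bounded by $C_0\delta^{3/2}+Cs^{-2-k}$, with a new $C_0$ depending only on $Q$. Since $Q$ is a critical point of $E+M$ and $M(v)=M(Q)$,
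\[
E(v)=\langle\cL\eps,\eps\rangle+O(\delta^3).
\]
Now \eqref{eq:coer} gives $\delta^2\le C_0\delta^3+Cs^{-4-k}$. For small $\eta$ we conclude, using \eqref{eq:om} and $k\le3$, that
\[
\delta\lesssim s^{-2-k/2},\qquad\omega^2+|\langle a,|z|^2Q\rangle|\lesssim s^{-2-k},\qquad m\lesssim s^{-2-k/2}.
\]
We apply this with $k=0$, then $k=2$, then $k=3$. The result is $\delta\lesssim s^{-7/2}$, $\omega\lesssim s^{-5/2}$ and $|\langle a,|z|^2Q\rangle|\lesssim s^{-5}$.

It remains to control the phase. Differentiating $\langle b,\rho\rangle=0$, and using \eqref{eq:eps} and the last condition in \eqref{eq:U2}, we find
\[
(\vartheta'-1)\langle Q+a,\rho\rangle=-\langle a,|z|^2Q\rangle-\langle Ua,\rho\rangle+\langle\cN(\eps),\rho\rangle=O(s^{-5}+s^{-4}\delta+\delta^2).
\]
So $\vartheta'=1+O(s^{-5})$. Thus $\vartheta=s+\theta+O(s^{-4})$ with $\theta=\lim_{s\to s_1}(\vartheta-s)$, and the lemma follows.
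\end{proof}

\begin{lemma}\label{lem:uniq}
Equation \eqref{eq:v} has exactly one maximal solution $v_*$ of mass $M(Q)$ which satisfies \eqref{eq:rate}, with $\theta=0$, for all large $s$.
\end{lemma}

\begin{proof}
\emph{Existence.} Fix $s_0$ so large that \eqref{eq:rate} implies $\dist(v(s),\cO)\le\eta/2$ for $s\ge s_0$. For $n>s_0$, let $v_n$ be the solution with $v_n(n)=e^{in}Q$. By Lemma \ref{lem:rate} and a continuity argument backward in time, $v_n$ exists on $[s_0,n]$ and satisfies \eqref{eq:rate} there with $\theta=0$. The embedding $\Sigma\subset L^2$ is compact, so a subsequence of $v_n(s_0)$ converges in $L^2$ to an element of $\Sigma$ of mass $M(Q)$. Let $v_*$ be the solution with this value at $s_0$. The $L^2$-continuity of the flow gives $v_n(s)\to v_*(s)$ in $L^2$, for $s\ge s_0$ in the interval of existence of $v_*$. Hence $v_*$ satisfies \eqref{eq:rate} there, and so it exists on $[s_0,\infty)$.

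\emph{Uniqueness.} Let $v_j=e^{is}(Q+\eps_j)$, $j=1,2$, be two such solutions, and put $w=\eps_1-\eps_2=a+ib$. Then
\begin{equation}\label{eq:w}
i\d_sw=\cL w+Uw-F,\qquad F=\int_0^1\big(f'(Q+\eps_2+rw)-f'(Q)\big)w\,dr.
\end{equation}
For $d=2,3$ and $\zeta\in\mathbb C$ we have $|f''(Q+\zeta)|\lesssim1+|\zeta|^{4/d-1}$ and
\[
|f'(Q+\zeta)-f'(Q)|+Q\,|f''(Q+\zeta)-f''(Q)|\lesssim|\zeta|+|\zeta|^{4/d},
\]
as one sees by separating the cases $|\zeta|\le Q/2$ and $|\zeta|>Q/2$. Recall that $|\nabla Q|\lesssim Q$, $W^{1,10/3}\subset L^\infty$ and $H^1\subset L^5$. It follows that
\[
\|F\|_{H^1}\lesssim A(s)\|w\|_{H^1},\qquad\|zF\|\lesssim A(s)\|zw\|,
\]
where $A=\nu+\nu^{4/d}$ and $\nu=\|\eps_1\|_{W^{1,10/3}}+\|\eps_2\|_{W^{1,10/3}}$. The $v_j$ are bounded in $\Sigma$. By the local theory, the $\eps_j$ are therefore bounded in $L^2([s,s+1];W^{1,6})$, uniformly in $s$. Since
\[
\|\eps_j\|_{W^{1,10/3}}\lesssim\|\eps_j\|_{H^1}^{2/5}\|\eps_j\|_{W^{1,6}}^{3/5},
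\]
we deduce from \eqref{eq:rate} that
\begin{equation}\label{eq:A}
\int_s^{s+1}A\lesssim s^{-7/5}.
\end{equation}

For large $S$, let $\Gamma=\sup_{s\ge S}s^3\|w(s)\|_{H^1}$, which is finite. From now on $s\ge S$, and the constants do not depend on $S$. By \eqref{eq:w},
\[
\Big|\frac d{ds}\|zw\|\Big|\lesssim\|w\|_{H^1}+A\|zw\|.
\]
Since $\|zw\|\to0$ and $A$ is integrable, Gronwall's lemma gives $\|zw\|\lesssim\Gamma s^{-2}$.

The energy identity for \eqref{eq:w}, justified by regularization since $F\in L^1_{\rm loc}\Sigma$, reads $\frac d{ds}\langle\cL w,w\rangle=2\langle\cL w,iF-iUw\rangle$. After an integration by parts, $U$ appears only through $\nabla U$ and $Q^{4/d}U$. Thus
\[
\Big|\frac d{ds}\langle\cL w,w\rangle\Big|\lesssim A\|w\|_{H^1}^2+s^{-4}\|w\|_{H^1}\|\jb zw\|\lesssim\Gamma^2(As^{-6}+s^{-9}).
\]
Integrating from infinity and using \eqref{eq:A}, we get
\begin{equation}\label{eq:Lw}
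|\langle\cL w,w\rangle|\lesssim\Gamma^2s^{-6-2/5}.
\end{equation}

We turn to the scalar products in \eqref{eq:coer}. The two masses are equal, so
\[
2\langle a,Q\rangle=-\langle w,\eps_1+\eps_2\rangle=O(\Gamma s^{-13/2}).
\]
Moreover, the pairing of $Uw-F$ with a fixed Schwartz function is $O(s^{-7/2}\|w\|)=O(\Gamma s^{-13/2})$. By \eqref{eq:alg}, the following hold up to errors $O(\Gamma s^{-13/2})$:
\begin{gather*}
\langle b,\Lambda Q\rangle'=2\langle a,Q\rangle,\qquad\langle a,|z|^2Q\rangle'=-2\langle b,\Lambda Q\rangle,\qquad\langle b,\rho\rangle'=-\langle a,|z|^2Q\rangle,\\
\langle b,\nabla Q\rangle'=0,\qquad\langle a,zQ\rangle'=-\langle b,\nabla Q\rangle.
\end{gather*}
All these scalar products vanish at infinity. After at most three integrations, each of them is $O(\Gamma s^{-7/2})$. With \eqref{eq:coer} and \eqref{eq:Lw} we arrive at
\[
\|w\|_{H^1}^2\lesssim\Gamma^2(s^{-6-2/5}+s^{-7}).
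\]
Hence $\Gamma^2\lesssim S^{-2/5}\Gamma^2$, and $\Gamma=0$ for large $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Given $p=(x_0,\xi_0,\kappa,\theta)$, take the frame associated with $(x_0,\xi_0,\kappa)$. Let $u_p$ be given by \eqref{eq:lens} with $v=e^{i\theta}v_*$, and put $\psi_p(t,\cR(t)x)=u_p(t,x)$. The function $S_p$ is given by the same formula with $v=e^{i(s+\theta)}Q$, and with $(q,\ell,\varphi,s)$ replaced by
\[
\big(x_0+t\xi_0,\ \kappa|t|,\ \tfrac12|\xi_0|^2t,\ (\kappa^2|t|)^{-1}\big).
\]
In both cases $\Phi=O(|t|\jb z^2)$ and $\nabla_x\Phi=O(\jb z)$. So \eqref{eq:par} and \eqref{eq:rate} give \eqref{eq:asym}, which proves (1).

Now let $\psi$ have mass $M(Q)$ and blow up as $t\uparrow0$. Lemma \ref{lem:conv} provides a frame in which $\dist(v(s),\cO)\to0$. Lemma \ref{lem:rate}, with $s_1=\infty$, provides a phase $\theta$ for which \eqref{eq:rate} holds. By Lemma \ref{lem:uniq}, $v=e^{i\theta}v_*$, that is, $\psi=\psi_p$.

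Finally, if $\psi_p=\psi_{p'}$, then $\|S_p(t)-S_{p'}(t)\|\to0$. Comparing the moduli shows that $p$ and $p'$ have the same $x_0$, $\xi_0$ and $\kappa$. Their phases then agree as well.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The parameters in Theorem \ref{thm:class} can be read off from the solution. By the proof of Lemma \ref{lem:conv}, as $t\uparrow0$,
\[
|\psi_p|^2\rightharpoonup M(Q)\delta_{x_0},\qquad\int J(\psi_p)\to M(Q)\xi_0,\qquad E(\psi_p)\to\frac{|\xi_0|^2}2M(Q)+\frac{\kappa^2}2\|zQ\|_{L^2}^2.
\]
Every point is a possible blow-up point, and the set of parameters depends neither on $V$ nor on $\Omega$.

Since $\frac12(-i\nabla-\Omega\wedge x)^2=-\frac12\Delta-\Omega\cdot L+\frac12|\Omega\wedge x|^2$, both theorems also cover a constant magnetic field together with any sub-quadratic electric potential, for data in $\Sigma$.

Condition \eqref{eq:crit} is only sufficient for blow-up. It does not contain the negative energy criteria of \cite{AMS}, which remain useful in the range where they apply. We have not addressed the dynamics above the mass threshold, nor sharp thresholds for the focusing equation with $\sigma>2/d$.

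\begin{thebibliography}{99}

\bibitem{AMS} P. Antonelli, D. Marahrens and C. Sparber, \emph{On the Cauchy problem for nonlinear Schr\"odinger equations with rotation}, Discrete Contin. Dyn. Syst. 32 (2012), 703--715; arXiv:1009.4160.

\bibitem{AC} A. H. Ardila and R. Carles, \emph{Soliton dynamics for the cubic-quintic nonlinear Schr\"odinger equation with a potential}, arXiv:2609.25648.

\bibitem{AH} A. H. Ardila and H. Hajaiej, \emph{Global well-posedness, blow-up and stability of standing waves for supercritical NLS with rotation}, arXiv:2008.09907.

\bibitem{Ba} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 139--170.

\bibitem{BCD} V. Banica, R. Carles and T. Duyckaerts, \emph{Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation}, Comm. Partial Differential Equations 36 (2011), 487--531.

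\bibitem{BHHZ} N. Basharat, H. Hajaiej, Y. Hu and S. Zheng, \emph{Threshold for blowup and stability for nonlinear Schr\"odinger equation with rotation}, arXiv:2002.04722.

\bibitem{BHZ} N. Basharat, Y. Hu and S. Zheng, \emph{Blowup rate for mass critical rotational nonlinear Schr\"odinger equations}, Contemp. Math. 725 (2019), 1--12.

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

\bibitem{BW} J. Bourgain and W. Wang, \emph{Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 197--215.

\bibitem{Ca02} R. Carles, \emph{Critical nonlinear Schr\"odinger equations with and without harmonic potential}, Math. Models Methods Appl. Sci. 12 (2002), 1513--1523.

\bibitem{Ca11} R. Carles, \emph{Nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math. Sci. 9 (2011), 937--964.

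\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem{Fu1} D. Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. 35 (1979), 41--96.

\bibitem{Fu2} D. Fujiwara, \emph{Remarks on convergence of the Feynman path integrals}, Duke Math. J. 47 (1980), 559--600.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique, Exp. IV.

\bibitem{Gl} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

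\bibitem{HHL1} C. Hao, L. Hsiao and H.-L. Li, \emph{Global well posedness for the Gross-Pitaevskii equation with an angular momentum rotational term}, Math. Methods Appl. Sci. 31 (2008), 655--664.

\bibitem{HHL2} C. Hao, L. Hsiao and H.-L. Li, \emph{Global well posedness for the Gross-Pitaevskii equation with an angular momentum rotational term in three dimensions}, J. Math. Phys. 48 (2007), 102105.

\bibitem{HK} T. Hmidi and S. Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005), 2815--2828.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{The energy-critical defocusing NLS on $\mathbb T^3$}, Duke Math. J. 161 (2012), 1581--1612.

\bibitem{Jao} C. Jao, \emph{Energy-critical NLS with potentials of quadratic growth}, arXiv:1411.4950.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

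\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{Energy-critical NLS with quadratic potentials}, Comm. Partial Differential Equations 34 (2009), 1531--1565.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Mat} N. Matsui, \emph{Minimal-mass blow-up solutions for inhomogeneous nonlinear Schr\"odinger equations with growth potentials}, arXiv:2108.06205.

\bibitem{Me90} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.

\bibitem{Me93} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. 69 (1993), 427--454.

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011), 471--546.

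\bibitem{SZ} Y. Su and D. Zhang, \emph{On the multi-bubble blow-up solutions to rough nonlinear Schr\"odinger equations}, arXiv:2012.14037.

\bibitem{We83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{We85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{We86} M. I. Weinstein, \emph{On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations}, Comm. Partial Differential Equations 11 (1986), 545--565.

\end{thebibliography}

\end{document}
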